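\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{condition}{Condition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\D}{\mathbf D}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{H\"older Stability by Noise for an Inverse Stochastic Parabolic Problem with Unknown Time-varying Boundary}
\author{Claude}
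\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Recovering a moving boundary from interior measurements is exponentially ill-posed for deterministic parabolic equations, and the known estimate for stochastic ones is also logarithmic. We prove that multiplicative noise typically removes this ill-posedness. For an equation with bounded adapted coefficients, driven by one Brownian motion, and for almost every noise coefficient, one scalar measurement at one time determines the moving boundary with H\"older stability in mean square. For deterministic coefficients and explicit noise coefficients, neither the operator nor the input needs to be known. In smooth classes the exponent is then arbitrarily close to one, and the same measurement also determines a time-dependent anisotropic diffusion matrix. The gain is statistical: repeated runs give an algebraic reconstruction rate, while along a fixed sample path the stability is at best logarithmic.
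\end{abstract}

\noindent{\bf 2020 Mathematics Subject Classification}. 35R30, 60H15

\medskip
\noindent{\bf Key Words}. stochastic parabolic equation, moving boundary, H\"older stability, inverse problems, prevalence.

\section{Introduction}

We first fix the notation. Let $(\Omega,\mathcal F,\mathbb F,\PP)$ be a filtered probability space satisfying the usual conditions and carrying a scalar Brownian motion $W$. Fix $T>0$, $\delta\in(0,T/4)$, $M\ge1$ and integers $n\ge1$, $k\ge2$. Let $O=(0,\pi)^n$ and let $O_0$ be a ball with $\overline{O_0}\subset O$.

$\bullet$ $\cB_r(x)$ is the open ball of radius $r$ centered at $x$.

$\bullet$ $X$ is the Banach space $C([0,T];C^k(\overline O))$.

$\bullet$ $\la f,h\ra=\int_Ofh\,dx$. Functions on subdomains are extended by zero unless we say otherwise.

\begin{condition}\label{c1}
$G(t)=\tau(t,G_*)$, where $G_*$ is a bounded connected Lipschitz domain, with constant $M$ at scale $1/M$, and the maps $\tau(t,\cdot)$ are diffeomorphisms of $\R^n$ with $\|\tau-{\rm id}\|_{C^2([0,T]\times\R^n)}\le M$ and $|\nabla\tau^{-1}|\le M$. Moreover $O_0\subset G(t)$ and $\overline{G(t)}\subset O$ for all $t$.
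\end{condition}

Put $Q=\{(t,x):0<t<T,\ x\in G(t)\}$, and let $\partial_pQ$ be the union of its bottom and its lateral boundary. Consider
\begin{equation}\label{eq}
\begin{cases}du-Lu\,dt=cu\,dW(t)&\text{in }Q,\\ u=F&\text{on }\partial_pQ,\end{cases}
\qquad Lu=\dv(A\nabla u)+a\cdot\nabla u+bu.
\end{equation}

\begin{condition}\label{c2}
The coefficients are progressively measurable and defined on $[0,T]\times O$. The matrix $A$ is symmetric, $M^{-1}I\le A\le MI$, $|a|,|b|\le M$, and $c$ is bounded with values in $C^k(\overline O)$.
\end{condition}

\begin{condition}\label{c3}
The input $F$ is deterministic, $F\ge0$, $\|F\|_{W^{1,\infty}((0,T)\times O)}\le M$, and $F\ge1/M$ at some point of $\partial_pQ$ with $t\le\delta/8$.
\end{condition}

The map $\tau$ turns \eqref{eq} into an equation on a cylinder. Hence there is a unique weak solution, with $u(t)-F(t)\in H^1_0(G(t))$, and $\E\sup_t\|u(t)\|_{L^2}^4$ is bounded in terms of the data (see e.g. \cite{LZ}). Fix $g\in C_0^\infty(O_0)$ with $g\ge0$, $g\not\equiv0$. Our measurement is the real random variable
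$$Y=\int_{O_0}g(x)u(T,x)\,dx.$$
For two solutions driven by the same $W$ and $c$, put
$$\e=\big(\E|Y_1-Y_2|^2\big)^{1/2},\qquad \D=\sup_{\delta\le t\le T-\delta}{\bf d}(G_1(t),G_2(t)).$$
Here ${\bf d}(G,G')$ is the larger of the Hausdorff distance between $G,G'$ and that between their complements. Note that $\e^2\le C\,\E\int_{O_0}|u_1(T)-u_2(T)|^2dx$. We study two questions.
\begin{itemize}
\item {\bf Problem 1: Degree of ill-posedness.} Can the noise improve the dependence of $\D$ on $\e$ from a logarithm to a power?
\item {\bf Problem 2: Unknown medium.} Can the boundary be found without knowing $L$ and $F$, and can $L$ be found as well?
\end{itemize}

For deterministic equations, logarithmic stability is proved in \cite{CRV,DRV,V}, and it cannot be improved \cite{DRV}. Such exponential instability, established by Mandache \cite{Man} for the Calder\'on problem, persists for rough coefficients \cite{KRS}. The closest work to ours is that of Liao and L\"u \cite{LL}. They treat \eqref{eq} with $A=I$, and with $F=0$ on the unknown part of the boundary. Using a Carleman estimate, they bound the Hausdorff distance by a negative power of $|\ln\tilde\e|$, where $\tilde\e=\sup_t\E\int_{O_0}|u_1-u_2|^2dx$. There the noise is an error term to be absorbed. Noise is known to help with some uniqueness questions, for instance for stochastic wave equations \cite{LL2}; see \cite{LW} for an account of the field. We know of no earlier result in which it gives H\"older stability for an unknown boundary.

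Our first result answers Problem 1 for adapted coefficients.

\begin{theorem}\label{T1}
There is $\theta\in(0,1)$ and, for each $\epsilon_0\in(0,1]$, a compactly supported probability measure $\mu$ on $\{\xi\in X:\|\xi\|_X\le\epsilon_0\}$ with the following property. Let $A,a,b,c_0$ satisfy Condition \ref{c2}, with $\|c_0(t)\|_{C^k}\le M$. For $\mu$-almost every $\xi$ there is $C$ such that, for $c=c_0+\xi$ and all pairs $(G_1,F_1)$, $(G_2,F_2)$ satisfying Conditions \ref{c1} and \ref{c3},
\begin{equation}\label{prob}
\PP\big(|Y_1-Y_2|\ge C^{-1}\D^{1/\theta}\big)\ge\tfrac14.
\end{equation}
In particular, $\D\le(2C\e)^\theta$.
\end{theorem}

\begin{remark}
Neither $\theta$ nor $\mu$ depends on $A,a,b,c_0$. Thus ``almost every'' is meant in the translation invariant way of prevalence \cite{HSY}. The constant $C$ and the exceptional set may depend on these coefficients. Some $c$ must be excluded, for example $c=0$, by Theorem \ref{T3}. The estimate of \cite{LL} holds for every $c$, for inputs that change sign, and at $t=T$; we do not cover those cases. As in \cite{LL}, the boundaries are not random.
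\end{remark}

For Problem 2 we take deterministic coefficients. Then the good noise coefficients can be written down.

\begin{definition}\label{def}
We call $c\in X$ resolving if there is an integer $\beta$ such that, for all $\alpha,\theta\in(0,1)$ and some $C=C(\alpha,\theta)$,
\begin{equation}\label{res}
\|\la w,\varphi\ra\|_{L^2(0,T)}\le C\|\varphi\|_{C^\beta}\,\|\la w,c\ra\|_{L^2(0,T)}^{\theta}\,\|w\|_{C^\alpha([0,T];L^1(O))}^{1-\theta}
\end{equation}
for all $\varphi\in C_0^\infty(O)$ and all $w\in C^\alpha([0,T];L^1(O))$ with $w(0)=w(T)=0$.
\end{definition}

Let $e_1,e_2,\dots$ be the normalized products of sines on $O$, ordered by their Dirichlet eigenvalues. Proposition \ref{explicit} shows that resolving coefficients are dense in $X$ and include
\begin{equation}\label{cstar}
c_*(t,x)=\sum_{j\ge1}\lambda_j\sum_{i=1}^{2^j}i^{-k-2}\cos\big((4^j+2^ji)t\big)e_i(x),\qquad\lambda_j=j^{-2}.
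\end{equation}

\begin{assumption}\label{smooth}
For an integer $m$ and a constant $M'$, the boundary $\partial G_*$ is of class $C^m$ with constant $M'$ at scale $1/M'$, and $\tau-{\rm id},A,a,b$ have $C^m$ norms at most $M'$. Moreover $F=0$ on the lateral boundary for $t\ge\delta/4$.
\end{assumption}

Put $Q^\delta=\{(t,x):\delta\le t\le T-\delta,\ \dist(x,G_1(t)^c)\ge\delta\}$.

\begin{theorem}\label{T2}
Let $c$ be resolving. Let $(G_i,F_i,A_i,a_i,b_i)$, $i=1,2$, be deterministic and satisfy Conditions \ref{c1}--\ref{c3}.

{\rm(i)} We have $\D\le C\e^{\theta_0}$, where $C,\theta_0>0$ depend only on $c$ and the a priori data.

{\rm(ii)} For every $\theta<1$ there is $m$ such that, if both configurations satisfy Assumption \ref{smooth}, then
$$\D+\|A_1-A_2\|_{L^\infty(Q^\delta)}\le C\e^\theta.$$
If also $a_1=a_2$, then $\|\nabla_x(b_1-b_2)\|_{L^\infty(Q^\delta)}\le C\e^\theta$. Here $C$ also depends on $\theta$ and $M'$.
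\end{theorem}

\begin{remark}
For $c=0$ and $n\ge2$ even uniqueness fails in (i). Indeed, a volume preserving change of variables that fixes $O_0$ alters $G$ and $A$ but not $Y$. The roughness of $c_*$ in time is not needed for smooth boundaries; see Remark \ref{variants}.
\end{remark}

\begin{corollary}\label{cor}
In the setting of Theorem \ref{T2}(i), suppose that we observe $J$ independent copies of $(W,Y+\zeta)$, where the error $\zeta$ is independent of $W$ and $\E\zeta^2\le1$. There is an estimator $\widehat G$ with $\E\,\D(\widehat G,G)\le CJ^{-\gamma}$, where $C,\gamma>0$ do not depend on the unknown configuration.
\end{corollary}

The last result shows that the gain comes from the randomness and not merely from the form of $c$.

\begin{theorem}\label{T3}
Let $A=I$, $a=0$, $b=0$, $m\ge2$, and let $c$ be as in Condition \ref{c2}. There are an input $F$ and a countable family of domains, satisfying Conditions \ref{c1}, \ref{c3} and Assumption \ref{smooth} for some $M,M'$, with the following property. For almost every $\omega$ and every $j\ge1$, two of these domains satisfy
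$$\sup_{0\le t\le T}\|u_1(t,\omega)-u_2(t,\omega)\|_{L^2(O_0)}\le C(\omega)2^{-j},\qquad \D\ge C(\omega)^{-1}j^{-m(n+3)}.$$
\end{theorem}

The proofs use no unique continuation. Noise acting in $G_1(t)\setminus G_2(t)$ changes $Y_1$ by an algebraically large amount and does not change $Y_2$. If $c$ oscillates in time, different places respond to nearly independent functionals of $W$, so these changes cannot be cancelled. Several ideas are borrowed. Perturbing a medium locally to measure a product of two solutions is the principle of hybrid imaging \cite{Am,Bal}. Setting a small probability against an entropy bound comes from generic embedding theorems \cite{HK}. Section 3 uses the first two terms of the Wiener chaos expansion \cite{LR}. White noise was used to encode many experiments in one in \cite{HLO}. Theorem \ref{T3} adapts the method of \cite{Man,KRS}.

Section 2 estimates the response of $Y$ to a local change of $c$. Section 3 treats the correlations of $Y$ with $W$. Section 4 proves the main results, and the Appendix contains the pathwise regularity estimates. Below, $C$ denotes constants that do not depend on the unknown configurations.

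\section{Response estimate for stochastic parabolic equations}

Put
$$B(t,x)=\int_0^tc\,dW-\frac12\int_0^tc^2ds,\qquad \|B\|=\|B\|_{C^{1/4}([0,T]\times\overline O)}+\|\nabla B\|_{L^\infty}.$$
Since $k\ge2$, the Burkholder inequality and Kolmogorov's criterion bound $\E\|B\|$ in terms of the $C^k$ bound for $c$. By It\^o's formula, $v=e^{-B}u$ is almost surely a weak solution of
\begin{equation}\label{path}
\partial_tv=L_Bv:=e^{-B}L(e^Bv)\ \text{ in }Q,\qquad v=e^{-B}F\ \text{ on }\partial_pQ.
\end{equation}
The bilinear form of $-L_B$ is
\begin{equation}\label{form}
\mathcal E_B(v,z)=\int\big[A(\nabla v+v\nabla B)\cdot(\nabla z-z\nabla B)-a\cdot(\nabla v+v\nabla B)z-bvz\big]dx.
\end{equation}
For each path, let $z$ solve $-\partial_tz=L_B^*z$ in $Q$, with zero lateral data and $z(T)=e^{B(T)}g$. This function is not adapted, and it is used only pathwise. If $w$ has zero lateral data and $\partial_tw=L_Bw+f$, then
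\begin{equation}\label{dual}
\frac d{dt}\la w,z\ra=\la f,z\ra.
\end{equation}
The following facts are proved in the Appendix.

\begin{proposition}\label{reg}
For each $\Lambda\ge1$ there are $\alpha\in(0,1)$, $\kappa\ge1$ and $C$ such that, almost surely on $\{\|B\|\le\Lambda\}$:

{\rm(i)} $0\le v,z\le C$. The function $u$ extended by $F$, and $z$ extended by zero, have $C^\alpha([0,T]\times\overline O)$ norms at most $C$.

{\rm(ii)} $\min\{v,z\}(t,x)\ge C^{-1}\dist(x,G(t)^c)^\kappa$ for $\delta/2\le t\le T-\delta/2$ and $x\in G(t)$.

{\rm(iii)} For two pairs $(G_i,F_i)$ and the same coefficients, $|Y_1-Y_2|\le C\varrho^\alpha$, where
\begin{equation}\label{metric}
\varrho=\sup_{0\le t\le T}{\bf d}(G_1(t),G_2(t))+\|F_1-F_2\|_{L^\infty}.
\end{equation}
\end{proposition}

\begin{lemma}\label{geo}
There is $C_1$ such that, if $r$ is small and $\D\ge C_1r$, then, possibly after exchanging the indices, there are $t_*\in[\delta,T-\delta]$ and $y\in r\mathbb Z^n$ with
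$$[t_*-r,t_*+r]\times\cB_{3r}(y)\subset Q_1\setminus\overline{Q_2}.$$
\end{lemma}

\begin{proof}
Choose $t_*$ at which $\D$ is attained. Up to exchanging the indices, either a ball of radius $\D/2$ centered in $G_1(t_*)$ misses $G_2(t_*)$, or such a ball centered in $G_2(t_*)^c$ lies in $G_1(t_*)$. By the interior or the exterior cone property, $G_1(t_*)\setminus\overline{G_2(t_*)}$ contains a ball of radius $\D/C$. The boundaries move with speed at most $M$, so the claim follows for large $C_1$.
\end{proof}

Fix $\Lambda$ such that $\PP(\|B\|>\Lambda)\le1/32$ whenever $c$ is bounded by $M+1$ in $C^k$. Let $\alpha,\kappa$ correspond to this $\Lambda$. Fix an integer $p\ge4\kappa+3$ and put
$$\Theta=k+n+2+2\kappa+p/2.$$
Let $\varphi_0\in C_0^\infty(\cB_1(0);[0,1])$ equal $1$ on $\cB_{1/2}(0)$, and write $\varphi_{r,y}(x)=\varphi_0((x-y)/r)$.

\begin{theorem}\label{kick}
The following holds for all sufficiently small $r$. Let $I=[t_0,t_1]\subset[\delta/2,T-\delta/2]$ have length $\ell=Tr^p$, and let $I\times\cB_{3r}(y)\subset Q$. Let $c,c'$ be bounded by $M+1$ in $C^k$, with
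$$c-c'=r^{k+1}\varphi_{r,y}(x)\phi(t),$$
where $\phi$ is deterministic, supported in $I$, $|\phi|\le2$ and $\int\phi^2\ge\ell/2$. If all other data agree, then
$$\PP\big(|Y-Y'|\ge4r^\Theta\big)\ge\tfrac34.$$
\end{theorem}

\begin{proof}
{\bf Step 1.} We select an event. Put $\lambda=r^{k+1}$ and $V(t)=\int_0^t\phi\,dW$. This is a Gaussian martingale whose final variance lies in $[\ell/2,4\ell]$. Hence, with probability at least $3/4$,
$$\|B\|,\|B'\|\le\Lambda,\qquad |V(t_1)|\ge C^{-1}\ell^{1/2},\qquad\sup_t|V(t)|\le C\ell^{1/2}.$$
We work on this event. The difference
$$\eta=B-B'=\lambda\varphi_{r,y}\Big(V-\frac12\int_0^t(c+c')\phi\,ds\Big)$$
vanishes for $t\le t_0$ and outside $\cB_r(y)$. It satisfies
\begin{equation}\label{eta}
|\eta-\lambda\varphi_{r,y}V|\le C\lambda\ell,\qquad|\nabla\eta|\le C\lambda r^{-1}\ell^{1/2}.
\end{equation}

{\bf Step 2.} We express $Y-Y'$ at time $t_1$. Let $v=e^{-B}u$, $v'=e^{-B'}u'$, and let $z$ be the adjoint solution for $B'$. After $t_1$ we have $c=c'$. So $e^{-B'}(u-u')$ solves $\partial_tw=L_{B'}w$ there, with zero lateral data. By \eqref{dual},
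\begin{equation}\label{split}
Y-Y'=\la e^\eta v-v',z\ra(t_1)=\la(e^\eta-1)v,z\ra(t_1)+\la v-v',z\ra(t_1).
\end{equation}

{\bf Step 3.} We estimate both terms. During $I$ the function $v-v'$ has zero lateral data, and it vanishes at $t_0$. By \eqref{dual} and \eqref{form},
$$|\la v-v',z\ra(t_1)|=\Big|\int_I(\mathcal E_{B'}-\mathcal E_B)(v,z)dt\Big|\le C\|\nabla\eta\|_{L^\infty}\int_I\int_{\cB_r(y)}(1+|\nabla v|+|\nabla z|).$$
Since $v,z$ are bounded and $\ell\le r^2$, Caccioppoli's inequality gives $\int_I\int_{\cB_r(y)}(|\nabla v|^2+|\nabla z|^2)\le Cr^n$. Thus the last term in \eqref{split} is at most $C\lambda r^{n-1}\ell$ in absolute value.

In the other term, replacing $\eta$ by $\lambda\varphi_{r,y}V(t_1)$ costs at most $C\lambda\ell r^n$, by \eqref{eta}. The integrand then has one sign. Proposition \ref{reg}(ii) gives $vz\ge C^{-1}r^{2\kappa}$ on $\cB_r(y)$. Therefore
$$|Y-Y'|\ge C^{-1}\lambda\ell^{1/2}r^{n+2\kappa}-C\lambda r^{n-1}\ell\ge C^{-1}r^{\Theta-1}(1-Cr^{1/2}).$$
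This exceeds $4r^\Theta$ for small $r$.
\end{proof}

\section{Correlation estimates for stochastic parabolic equations}

In this section the coefficients are deterministic and $c\in X$. Let $\bar u$ and $q$ be the functions $v$ and $z$ of Section 2 for $B=0$. Thus $\bar u=\E u$, and Proposition \ref{reg} applies to $\bar u$ and $q$. Let $P_{t,s}$ be the evolution operator of $\partial_t-L$ with zero lateral data. Put
\begin{align*}
\rho&=\bar uq,&\Pi(s,t;\varphi,\psi)&=\big\la P_{t,s}(\varphi\bar u(s)),\psi q(t)\big\ra,\\
R(t)&=\la\rho(t),c(t)\ra,&K(s,t)&=\Pi(s,t;c(s),c(t)).
\end{align*}
The function $\rho$ vanishes outside $\overline Q$ and is uniformly H\"older continuous on $[0,T]\times\overline O$.

\begin{proposition}\label{chaos}
For $\phi\in L^2(0,T)$ we have $\E[Y\int_0^T\phi\,dW]=\int_0^T\phi R\,dt$. For two configurations,
$$\|R_1-R_2\|_{L^2(0,T)}^2+\|K_1-K_2\|^2_{L^2(\{0<s<t<T\})}\le\e^2.$$
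\end{proposition}

\begin{proof}
The function $w=u-\bar u$ has zero data on $\partial_pQ$ and solves $dw=Lw\,dt+cu\,dW$. Apply It\^o's formula to its pairing with a solution of the adjoint equation. For deterministic $h\in L^2$ this gives
$$\la u(t),h\ra=\la\bar u(t),h\ra+\int_0^t\big\la P_{t,s}(c(s)u(s)),h\big\ra dW(s).$$
Use it first with $t=T$, $h=g$, and then with $h=c(t)q(t)$. We get
$$Y=\E Y+\int_0^TZ(t)dW(t),\qquad Z(t)=\la u(t),c(t)q(t)\ra=R(t)+\int_0^t\tilde Z(s,t)dW(s),$$
where $\E\tilde Z(s,t)=K(s,t)$. The first claim follows from It\^o's isometry. For the second, subtract these identities for the two configurations, use the isometry twice, and apply Jensen's inequality.
\end{proof}

\begin{proposition}\label{explicit}
Let $c_0\in X$ be H\"older continuous in time with values in $C(\overline O)$, and let $\lambda\ne0$. Then $c=c_0+\lambda c_*$ is resolving.
\end{proposition}

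\begin{proof}
Since $\|e_i\|_{C^k}\le Ci^k$, the series \eqref{cstar} converges in $X$. We may take $\lambda=1$ and $\|w\|_{C^\alpha([0,T];L^1)}=1$. Extend $w$ by zero to $t\in\R$ and put $w_i=\la w,e_i\ra$. Norms below are in $L^2(\R)$. Let $S_j$ be the Fourier multiplier $\chi_0(2^{-j}\omega)$, where $\chi_0\in C_0^\infty(-\frac14,\frac14)$ equals $1$ near $0$. Write $\omega_{ji}=4^j+2^ji$, so that
$$\la w,c\ra=\la w,c_0\ra+\sum_{j'}\lambda_{j'}\sum_{i'\le2^{j'}}(i')^{-k-2}\cos(\omega_{j'i'}t)\,w_{i'}.$$

Fix $j$ and $i\le2^j$. On the right, replace $\la w,c_0\ra$ and every $w_{i'}$ by their images under $S_j$. The frequency $\omega_{ji}$ is at distance at least $2^j$ from $0$ and from all the other numbers $\pm\omega_{j'i'}$. So on $\{|\omega-\omega_{ji}|\le2^{j-2}\}$ the Fourier transform of the new sum is that of $\frac12\lambda_ji^{-k-2}e^{\sqrt{-1}\,\omega_{ji}t}S_jw_i$. Plancherel's theorem yields
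\begin{equation}\label{filter}
\lambda_ji^{-k-2}\|w_i\|\le C\Big(\|\la w,c\ra\|+\|(1-S_j)\la w,c_0\ra\|+\sum_{i'}(i')^{-k-2}\|(1-S_j)w_{i'}\|\Big).
\end{equation}
By H\"older continuity, the last two terms are at most $C2^{-j\alpha'}$ for some $\alpha'\in(0,\alpha]$. For $i>2^j$ we have simply $i^{-k-2}\|w_i\|\le C2^{-j}$. Hence, for all $j$,
$$\sup_i\,i^{-k-2}\|w_i\|\le Cj^2\big(\|\la w,c\ra\|+2^{-j\alpha'}\big).$$
Optimizing in $j$ bounds this by $C\|\la w,c\ra\|^\theta$ for any $\theta<1$. Finally, integration by parts gives $\sum_ii^{k+2}|\la\varphi,e_i\ra|\le C\|\varphi\|_{C^\beta}$ for $\varphi\in C_0^\infty(O)$ and some $\beta=\beta(n,k)$. This proves \eqref{res}.
\end{proof}

The next lemma converts weak estimates into pointwise ones.

\begin{lemma}\label{extra}
Let $0<\ell\le1$, and let $H$ have $C^N$ norm at most $C_0$ on the ball of radius $C_0\ell$ about $(t_0,x_0)\in\R^{1+n}$. Suppose that this ball contains $I\times\cB_\ell(y)$, where $|I|=\ell$, and that
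$$\|\la H,\varphi\ra\|_{L^2(I)}\le\epsilon\|\varphi\|_{C^\beta}\quad\text{for all }\varphi\in C_0^\infty(\cB_\ell(y)).$$
Then $\ell^{|\iota|}|\partial_{t,x}^\iota H(t_0,x_0)|\le C(\epsilon\ell^{-n-\beta-1}+\ell^N)$ for $|\iota|<N$.
\end{lemma}

\begin{proof}
Rescale all variables by $\ell$. Then $H$ differs by at most $C\ell^N$ from its Taylor polynomial $h$ of degree less than $N$. On the finite dimensional space of such polynomials, $\sup_{\|\varphi\|_{C^\beta}\le1}\|\la h,\varphi\ra\|_{L^2}$, taken over the rescaled cylinder, is a norm. It controls the coefficients uniformly for cylinders at bounded distance from the origin.
\end{proof}

\section{Proofs of Theorems \ref{T1}, \ref{T2} and \ref{T3}}

\begin{proof}[Proof of Theorem \ref{T1}]
{\bf Step 1.} We construct $\mu$. Fix $\psi_0\in C_0^\infty((0,1);[0,1])$ with $\int\psi_0^2\ge1/2$, and an integer $p'>\Theta(n+1)/\alpha$. Put $r_j=2^{-j}$ and $h_j=Tr_j^{p+p'}$. With independent uniform signs $\sigma_{j,y,l}=\pm1$, let
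$$\xi(t,x)=\sum_{j\ge j_0}r_j^{k+1}\sum_{y\in r_j\mathbb Z^n\cap O}\ \sum_{0\le l<T/h_j}\sigma_{j,y,l}\,\varphi_{r_j,y}(x)\,\psi_0(t/h_j-l).$$
The supports at each level have bounded overlap, so level $j$ has norm at most $Cr_j$ in $X$. Choose $j_0$ so that $\|\xi\|_X\le\epsilon_0$, and let $\mu$ be the law of $\xi$. The map from the signs to $X$ is continuous, so $\mu$ has compact support. By the energy estimate, $Y\in L^2(\Omega)$ depends continuously on the signs. Thus the sets of signs used below are measurable.

{\bf Step 2.} We treat one pair. Let $j$ be large, $r=r_j$, and fix two pairs $(G_i,F_i)$ with $\D\ge C_1r$. Call $\xi$ bad if
$$\PP\big(|Y_1-Y_2|\ge2r^\Theta\big)<\tfrac38.$$
We claim that the bad set has $\mu$-measure at most $e^{-N/8}$, where $N=r^{-p'}$.

Take $t_*,y$ from Lemma \ref{geo}. Let $I\ni t_*$ be an interval between consecutive multiples of $Tr^p$. It consists of $N$ cells of length $h_j$. Freeze all signs except the $N$ signs $\sigma_{j,y,l}$ of these cells. Those signs change $c$ only outside $\overline{Q_2}$, so $Y_2$ does not depend on them.

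Let $\sigma,\sigma'\in\{\pm1\}^N$ both be bad. The triangle inequality gives
$$\PP\big(|Y_1(\sigma)-Y_1(\sigma')|\ge4r^\Theta\big)<\tfrac34.$$
If they differed in at least $N/4$ places, Theorem \ref{kick} would apply in $Q_1$ with $\phi=\sum_l(\sigma_l-\sigma_l')\psi_0(t/h_j-l)$, and give a contradiction. So the bad vectors lie in one Hamming ball of radius $N/4$. By Hoeffding's inequality this ball has probability at most $e^{-N/8}$. Integrating over the frozen signs proves the claim.

{\bf Step 3.} We treat all pairs at once. The functions $\dist(x,G(t))$, $\dist(x,G(t)^c)$ and $F$ are bounded and uniformly Lipschitz on $[0,T]\times\overline O$. Their uniform distances control the metric \eqref{metric}. A bounded set of Lipschitz functions of $n+1$ variables has, for small $s$, an $s$-net of at most $\exp(Cs^{-n-1})$ elements \cite{KT}. Hence there is a set $\mathcal N_j$ of admissible pairs $(G,F)$ such that
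$$\ln\#\mathcal N_j\le Cr_j^{-\Theta(n+1)/\alpha},$$
and every admissible pair is at distance $\varrho\le r_j$ from a member of $\mathcal N_j$, with $C\varrho^\alpha\le r_j^\Theta/2$. The last constant $C$ is that of Proposition \ref{reg}(iii).

By the choice of $p'$, the series $\sum_j(\#\mathcal N_j)^2\exp(-r_j^{-p'}/8)$ converges. So for $\mu$-almost every $\xi$ there is $j_1$ such that, for $j\ge j_1$, $\xi$ is not bad for any two members of $\mathcal N_j$ with $\D\ge C_1r_j$.

Now take any two admissible pairs with $\D>0$. Let $j\ge j_1$ be the least integer with $(C_1+2)r_j\le\D$. Then $r_j\ge\D/C$, where $C$ may depend on $j_1$. The approximations in $\mathcal N_j$ are at distance at least $C_1r_j$. On $\{\|B\|\le\Lambda\}$, passing to them changes each measurement by at most $r_j^\Theta/2$. Therefore
$$\PP\big(|Y_1-Y_2|\ge r_j^\Theta\big)\ge\tfrac38-\tfrac1{32}>\tfrac14.$$
This is \eqref{prob} with $\theta=1/\Theta$.
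\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We may replace $\e$ by any positive upper bound for it, and assume that it is small.

{\bf Step 1.} We prove (i). Let $\chi\in C_0^\infty(\delta/3,T-\delta/3)$ equal $1$ on $[\delta/2,T-\delta/2]$. Apply \eqref{res} to $w=\chi(\rho_1-\rho_2)$ and use Proposition \ref{chaos}. For every $\theta_1<1$,
\begin{equation}\label{weak}
\|\la\rho_1-\rho_2,\varphi\ra\|_{L^2(\delta/2,T-\delta/2)}\le C\|\varphi\|_{C^\beta}\,\e^{\theta_1}.
\end{equation}
Use Lemma \ref{geo} with $r=\D/C$, and take $\varphi=\varphi_{r,y}$. On $[t_*-r,t_*+r]\times\cB_r(y)$ we have $\rho_2=0$ and $\rho_1\ge C^{-1}r^{2\kappa}$. Hence $r^{n+2\kappa+1/2}\le Cr^{-\beta}\e^{\theta_1}$, which proves (i). Only the bound $\|R_1-R_2\|_{L^2}\le\e$ was used.

{\bf Step 2.} We improve the exponent for $\D$ under Assumption \ref{smooth}. Given $N$, take $m$ large. By the Schauder estimates \cite[Chapter IV]{LSU}, $\bar u_i$ and $q_i$ are bounded in $C^N$ up to the lateral boundary for $\delta/3\le t\le T-\delta/3$. Both vanish on that boundary. Proposition \ref{reg}(ii) and the Hopf barrier bound their inner normal derivatives below by $C^{-1}$ for $\delta\le t\le T-\delta$. Let $\tilde\rho_i$ be a $C^N$ extension of $\rho_i|_{Q_i}$ across the boundary. On $\partial G_i(t)$,
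\begin{equation}\label{hopf}
\nabla\tilde\rho_i=0,\qquad\partial_\nu^2\tilde\rho_i=2\,\partial_\nu\bar u_i\,\partial_\nu q_i\ge C^{-1}.
\end{equation}

Let $\ell=\e^\gamma$ with $0<\gamma<\theta_0$, so that $\D\le\ell$ by (i). Fix $t_0\in[\delta,T-\delta]$ and $x_0\in\partial G_2(t_0)$, with inner normal $\nu$. The cylinder
$$(t_0-\ell/2,t_0+\ell/2)\times\cB_\ell\big(x_0+(M+3)\ell\nu\big)$$
lies in $Q_1\cap Q_2$. There $\tilde\rho_1-\tilde\rho_2=\rho_1-\rho_2$. By \eqref{weak}, Lemma \ref{extra} and $\nabla\tilde\rho_2(t_0,x_0)=0$,
$$|\nabla\tilde\rho_1(t_0,x_0)|\le C\big(\e^{\theta_1}\ell^{-n-\beta-2}+\ell^{N-1}\big).$$
Choose $\theta_1>\theta$, then $\gamma$ small, then $N$ large. The right side is then at most $C\e^\theta$. Put $s=\dist(x_0,\partial G_1(t_0))\le\D$. By \eqref{hopf} the left side is at least $C^{-1}s-Cs^2$. So $s\le C\e^\theta$, and the same holds with the indices exchanged.

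Thus the boundaries are within Hausdorff distance $C\e^\theta$. If $x\in G_1(t_0)\setminus G_2(t_0)$, follow the outer normal of $G_2(t_0)$ through $x$. Since $\D$ is small, it meets $\partial G_1(t_0)$ inside the tubular neighborhood of $\partial G_2(t_0)$. Hence $\dist(x,G_2(t_0))\le C\e^\theta$. Complements are treated with the inner normal. So $\D\le C\e^\theta$.

{\bf Step 3.} We remove both factors $c$ from $K$. Write $\widehat\Pi=\Pi_1-\Pi_2$, let $h>0$ be small, and let $\|\varphi\|_{C^\beta}\le1$. For fixed $t$, apply \eqref{res} in the variable $s$ to
$$w(s)=\chi_1(s)\Big[\bar u_1(s)\,(P^1_{t,s})^*(c(t)q_1(t))-\bar u_2(s)\,(P^2_{t,s})^*(c(t)q_2(t))\Big].$$
Here $\chi_1=1$ on $[\delta/2,t-h]$, $\chi_1=0$ near $0$ and for $s\ge t-h/2$, and $|\chi_1'|\le C/h$. By fact (a) of the Appendix, $w$ has H\"older norm at most $Ch^{-2}$. Also $\la w(s),c(s)\ra=\chi_1(s)(K_1-K_2)(s,t)$. Integrate the squared estimate in $t$, and use Jensen's inequality and Proposition \ref{chaos}:
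$$\|\widehat\Pi(s,t;\varphi,c(t))\|_{L^2(\{\delta/2<s<t-h,\ t<T\})}\le Ch^{-2}\e^{\theta_1}.$$
Next fix $s$. Argue in the same way in $t$ with the difference of the functions $q_i(t)P^i_{t,s}(\varphi\bar u_i(s))$, and a cutoff that vanishes for $t\le s+h$ and near $T$. For fixed $\psi\in C_0^\infty(O)$ we obtain
\begin{equation}\label{weak2}
\|\widehat\Pi(s,t;\varphi,\psi)\|_{L^2(\{\delta/2<s<t-2h,\ t<T-\delta/2\})}\le Ch^{-4}\e^{\theta_1^2}.
\end{equation}

{\bf Step 4.} We recover the coefficients. Let $(t_0,x_0)\in Q^\delta$. Since $\D$ is small, there is a cylinder $I_0\times\cB$ of fixed size, centered at this point, whose double lies in $Q_1\cap Q_2\cap\{\delta/2<t<T-\delta/2\}$. Let $\varphi,\psi$ be supported in $\cB$. For $s\in I_0$, $s\le t\le s+3h$ and $j\le N$,
$$\partial_t^j\Pi_i(s,t;\varphi,\psi)=\big\la P^i_{t,s}(\varphi\bar u_i(s)),(\partial_t+L_i^*)^j(\psi q_i)\big\ra,$$
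and this is bounded if $m$ is large. Since $(\partial_t+L_i^*)q_i=0$, the first derivative at $t=s$ equals $\la H_i(s),\varphi\ra$, where
$$H_i=\rho_i\big(A_i:\nabla^2\psi+U_i\cdot\nabla\psi\big),\qquad U_i=\dv A_i+2A_i\nabla\ln q_i-a_i.$$
Use Taylor's formula at $t=s$ and the equivalence of norms for polynomials on $[s+2h,s+3h]$. With \eqref{weak2}, they give
$$\|\la H_1-H_2,\varphi\ra\|_{L^2(I_0)}\le C\big(h^{-6}\e^{\theta_1^2}+h^{N-1}\big)\|\varphi\|_{C^\beta}.$$
Choose $\theta_1^2>\theta$, let $h$ and $\ell$ be small positive powers of $\e$, and then take $N$ large. By Lemma \ref{extra} and \eqref{weak}, the derivatives of order at most three of $H_1-H_2$ and of $\rho_1-\rho_2$ at $(t_0,x_0)$ are bounded by $C\e^\theta$.

At this point $\rho_i\ge C^{-1}$. Take $\psi$ equal near $x_0$ to each coordinate function, and then to each product of two coordinates. We get the same bounds for $U_1-U_2$ and $A_1-A_2$. If $a_1=a_2$, they hold for the derivatives of order at most two of $\nabla\ln q_1-\nabla\ln q_2$. The estimate for $\nabla_x(b_1-b_2)$ follows by differentiating
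$$b=-\partial_t\ln q-\dv(A\nabla\ln q)-A\nabla\ln q\cdot\nabla\ln q+\dv a+a\cdot\nabla\ln q.\qedhere$$
\end{proof}

\begin{remark}\label{variants}
Steps 1 and 2 use the noise only through \eqref{weak}, with one exponent $\theta_1>\theta$. So the estimate $\D\le C\e^\theta$ of Theorem \ref{T2}(ii) holds in two further cases.

(a) The coefficient $c$ may have any prescribed finite smoothness $C^s([0,T]\times\overline O)$. In \eqref{cstar} take $\lambda_j=4^{-j(s+1)}$ and $k$ large. For large $m$, the substitution $x=\tau(t,y)$ shows that $w=\chi(\rho_1-\rho_2)$ satisfies $\|w_i\|_{C^k(\R)}\le Ci^k$. Hence $\|(1-S_j)w_i\|\le Ci^k2^{-jk}$, and \eqref{filter} gives
$$\sup_i\,i^{-k-2}\|w_i\|\le C4^{j(s+1)}(\e+2^{-jk}).$$
This yields \eqref{weak} with $\theta_1=1-2(s+1)/k$.

(b) The noise may be the time homogeneous colored noise $u\sum_ii^{-k-2}e_i\,dW_i$, with independent Brownian motions $W_i$. The proof of Proposition \ref{chaos} then gives $i^{-k-2}\|\la\rho_1-\rho_2,e_i\ra\|_{L^2}\le\e$ directly.
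\end{remark}

\begin{proof}[Proof of Corollary \ref{cor}]
Approximate $\rho$ by step functions of mesh $h$. Every admissible $R$ is then within $Ch^\alpha$ of a fixed subspace of $L^2(0,T)$ of dimension at most $Ch^{-n-1}$. Let $(\phi_l)$ be an orthonormal basis of this subspace, and put
$$\widehat R=\sum_l\phi_l\,\frac1J\sum_{i=1}^J(Y^{(i)}+\zeta^{(i)})\int_0^T\phi_l\,dW^{(i)}.$$
Proposition \ref{chaos} and $\E Y^4\le C$ give $\E\|\widehat R-R\|^2\le C(h^{2\alpha}+h^{-n-1}/J)$. Take $h=J^{-1/(n+1+2\alpha)}$. Fix a sequence of admissible configurations whose functions $R$ are dense among all admissible ones. Select the first whose function $R'$ minimizes $\|R'-\widehat R\|$ up to $1/J$, and let $\widehat G$ be its domain. Then $\|R'-R\|\le2\|\widehat R-R\|+1/J$. Step 1 above and Jensen's inequality finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
{\bf Step 1.} We define the family. Let $O_0=\cB_{r_0}(x_0)$, and choose $d>0$ with $\cB_{r_0+5d}(x_0)\subset O$. Take $F(t,x)=g(x)$, and $\psi_0$ as above. For $N\ge1$ and $\sigma\in\{0,1\}^N$, let $G^\sigma(t)$ be the ball about $x_0$ of radius
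$$r_0+3d+dN^{-m}\sum_{l=0}^{N-1}\sigma_l\,\psi_0\Big(\frac{N(t-\delta)}{T-2\delta}-l\Big).$$
These domains are uniformly admissible. For fixed $N$, distinct ones satisfy $\D\ge C^{-1}N^{-m}$. Fix a path outside a null set, and let constants depend on it. All the functions $v^\sigma$ are bounded by $C$, by Proposition \ref{reg}.

{\bf Step 2.} We estimate a difference $w=v^\sigma-v^{\sigma'}$. It solves $\partial_tw=L_Bw$ in $(0,T)\times\cB_{r_0+3d}(x_0)$, with $w(0)=0$. Put
$$E_i=(0,T)\times\cB_{r_0+d+id/(2j)}(x_0),\qquad0\le i\le2j.$$
Caccioppoli's inequality gives $\|\nabla w\|_{L^2(E_i)}\le Cj\|w\|_{L^2(E_{i+1})}$.

Cover $E_{2j}$ by at most $Ch^{-n-2}$ grid cells $S$, of side $h$ and duration comparable to $h^2$. Let $w_S$ be the mean of $w$ on $S$, taken with a normalized smooth bump in $x$. The spatial Poincar\'e inequality, together with the equation tested against this bump, gives
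$$\|w-w_S\|_{L^2(S)}\le Ch\big(\|\nabla w\|_{L^2(S)}+\|w\|_{L^2(S)}\big).$$
Take $h=1/(C'j)$ with $C'$ large, and sum over the cells meeting $E_i$. We get
$$\|w\|_{L^2(E_i)}\le\tfrac12\|w\|_{L^2(E_{i+2})}+C\max_S|w_S|.$$
Iterate $j$ times and apply the local energy estimate:
$$\sup_t\|w(t)\|_{L^2(O_0)}\le C\big(2^{-j}+\max_S|w_S|\big).$$

{\bf Step 3.} We count. Rounded to multiples of $2^{-j}$, the vector $(v^\sigma_S)_S$ takes at most $2^{Cj^{n+3}}$ values. Let $N$ be the least integer exceeding $Cj^{n+3}$. Then two distinct $\sigma,\sigma'\in\{0,1\}^N$ have the same rounded vector. Since $u=e^Bv$, this pair has the required properties.
\end{proof}

\section{Appendix}

We use three classical facts about weak solutions of
$$\partial_tv=\dv(A\nabla v+\mathbf av)+\mathbf b\cdot\nabla v+\mathbf cv,$$
with bounded measurable coefficients and uniformly elliptic $A$. The constants depend only on the coefficient bounds, the ellipticity, $T$ and the Lipschitz character of the domain.

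(a) \cite[Chapter III, Sections 7 and 10]{LSU} In a cylinder over a bounded Lipschitz domain, $\sup|v|$ is at most $C$ times the supremum of the data on the parabolic boundary. H\"older data give a H\"older bound up to the boundary. If the lateral data vanish, the H\"older norm after time $h$ is at most $Ch^{-1}\sup|v|$.

(b) \cite{AS} Nonnegative solutions satisfy the parabolic Harnack inequality on interior cylinders of radius at most one.

(c) \cite{Ar} The fundamental solution on $(0,T)\times\R^n$ has two-sided Gaussian bounds.

\begin{proof}[Proof of Proposition \ref{reg}]
On $\{\|B\|\le\Lambda\}$, equation \eqref{path} has the above form, by \eqref{form}. So do its time-reversed adjoint and their pullbacks by $\tau$, since $\tau$ is bounded in $C^2$.

(i) The upper bounds and the H\"older bounds follow from (a). Testing with the negative part and using Gronwall's inequality gives $v,z\ge0$.

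(ii) By Condition \ref{c3} and (i), $v\ge C^{-1}$ at a point of $Q$ with $t\le\delta/4$ whose distance from $\partial_pQ$ is at least $C^{-1}$. By (b) and the connectedness of $G_*$, for each fixed $s_0>0$ the bound $v\ge C(s_0)^{-1}$ holds at all points with $t\ge\delta/3$ at distance at least $s_0$ from the lateral boundary. A point at a smaller distance $s$ is reached, along an interior cone of $G_*$, by a chain of at most $C(1+|\ln s|)$ cylinders with geometrically decreasing radii. The chain takes time less than $\delta/6$ if $s_0$ is small. Hence $v\ge C^{-1}s^\kappa$ for $t\ge\delta/2$. For $z$, start from $z(T)=e^{B(T)}g$ and reverse time.

(iii) We may assume $\varrho>0$. Let $x\in\partial G_2(t)\cap\overline{G_1(t)}$. Then $u_2=F_2$ at $(t,x)$, and $\dist(x,G_1(t)^c)\le\varrho$. By (i), $|u_1-F_1|\le C\varrho^\alpha$ there. Exchanging the indices and considering $t=0$, we find $|v_1-v_2|\le C\varrho^\alpha$ on the parabolic boundary of $Q_1\cap Q_2$.

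Extend the operator in \eqref{path} by the Laplacian outside $O$. Let $\Psi$ be the solution on $(0,T)\times\R^n$ with $\Psi(0)=1$. By (c), $C^{-1}\le\Psi\le C$. For large $C'$, the solutions $\pm(v_1-v_2)-C'\varrho^\alpha\Psi$ are continuous on $\overline{Q_1\cap Q_2}$ and negative on its parabolic boundary. Their positive parts vanish near that boundary, so they vanish identically by the energy inequality. Thus $|v_1-v_2|\le C\varrho^\alpha$ on $\{T\}\times O_0$, which gives (iii).
\end{proof}

\end{document}
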